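\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cspn}{\overline{span}}

\begin{document}

\title[A norming theorem for regular inclusions]{A norming theorem for regular inclusions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a regular inclusion of unital $C^*$-algebras with a faithful unique pseudo-expectation is norming. This answers a question of Pitts and Zarikian, with no commutativity, separability or simplicity assumption. More generally, we determine exactly which regular inclusions with an almost faithful pseudo-expectation are norming. The proof analyzes the extensions of generic pure states of the subalgebra. We also characterize norming for all separable inclusions by means of pure states, and we show that no amenable subalgebra norms the factor of a finitely generated free group.
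\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-subalgebra $D$ \emph{norms} a $C^*$-algebra $C$ if the norm of each matrix over $C$ can be computed by multiplying it by contractive rows and columns over $D$. Pop, Sinclair and Smith introduced this notion in \cite{PSS}, as a source of automatic complete boundedness with applications to Hochschild cohomology. Pitts \cite{P08} later used it to extend isometric isomorphisms of nonselfadjoint operator algebras to $*$-isomorphisms.

In this paper we study norming for \emph{regular} inclusions, those in which $C$ is generated by the normalizers of $D$. Crossed products by discrete groups and Cartan inclusions are the basic examples. Pitts \cite{P17} introduced pseudo-expectations and proved that a regular maximal abelian subalgebra is norming when its unique pseudo-expectation is faithful. Pitts and Zarikian \cite{PZ} showed that a faithful unique pseudo-expectation implies norming in several further cases, but not in general. They asked which additional condition makes the implication true, and in particular whether regularity does. Pitts, Smith and Zarikian \cite{PSZ} answered this for the inclusions $A\subset A\rtimes_rG$ with $A$ separable or simple. The relation between the two properties is still listed as an open problem in \cite{Z26}.

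We show that regularity does suffice (Theorem~\ref{thm: PZ}), and deduce this from a necessary and sufficient condition. For $m\geq1$ let $J_m$ be the largest $m$-homogeneous ideal of $D$, and let $R_m$ be the commutant of $D$ in the hereditary subalgebra of $C$ generated by $J_m$. Suppose that the inclusion is regular and has a pseudo-expectation whose kernel contains no nonzero ideal. Theorem~\ref{thm: main} says that $D$ norms $C$ if and only if, for each $m$, all irreducible representations of $R_m$ have dimension at most $m$. This applies to every reduced crossed product by a discrete group. For instance, an infinite-dimensional prime unital $C^*$-algebra norms all such crossed products, whatever the action.

The method comes from the uniqueness theorem of Brown, Nagy and Reznikoff for higher-rank graph algebras \cite{BNR}, extended to \'etale groupoids in \cite{BNRSW}. Those authors remove the boundaries of countably many periodicity sets by the Baire Category Theorem. At each remaining point they compress every generator either to zero or into the commutant of the diagonal, and this determines the extensions of a faithful family of pure states. We carry out the same steps on the spectrum of a noncommutative algebra, using the partial homeomorphisms studied by Kwa\'sniewski and Meyer \cite{KM21}. The extensions need not be unique here. What the compression gives instead is a bound on multiplicities, and that bound is what norming requires.

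Two further results concern inclusions that need not be regular. Pop, Sinclair and Smith proved that $D$ norms $C$ if it is locally cyclic in a faithful representation. Theorem~\ref{thm: abstract} gives a converse for separable $C$, in terms of generic pure states. They also proved that the generator masa does not norm a free group factor. By a different method, Theorem~\ref{thm: free} shows that no amenable subalgebra does. We do not know whether some form of Theorem~\ref{thm: abstract} holds without separability.

\section{Preliminaries}

Throughout, $D\subset C$ is an inclusion of $C^*$-algebras with a common unit. An \emph{intermediate algebra} is a $C^*$-algebra between $D$ and $C$. Ideals are closed and two-sided. We write $(\pi_\psi,\xi_\psi)$ for the GNS representation and cyclic vector of a state $\psi$.

\subsection{Norming subalgebras}

We say that $D$ \emph{norms} $C$ if every square matrix $X$ over $C$ satisfies $\|X\|=\sup\|rXc\|$, where $r$ and $c$ run over the rows and columns over $D$ of norm at most one. For a rectangular matrix $X\in M_{k,n}(C)$ put
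\[
\|X\|_D=\sup\{\|Xc\| \,:\, c\in M_{n,1}(D),\ \|c\|\leq1\}.
\]
Then $D$ norms $C$ if and only if $\|X\|_D=\|X\|$ for all rectangular $X$. In one direction, pad $X$ with zeros. In the other, apply the equality first to $X$ and then to the row $(Xc)^*$.

We say that $D$ is \emph{locally cyclic} in a representation $\pi$ on $H$ if, for every $n$, the vectors $(\pi(d_1)\zeta,\dots,\pi(d_n)\zeta)$ with $d_j\in D$ and $\zeta\in H$ are dense in $H^n$. The next two lemmas are standard (see \cite{PSS}), and we include their short proofs.

\begin{lem}\label{lem: cyclic}
Let $\pi$ be a representation of an intermediate algebra $C_0$ in which $D$ is locally cyclic. Then $\|\pi(X)\|\leq\|X\|_D$ for every matrix $X$ over $C_0$.
\end{lem}

\begin{proof}
Let $\xi=\pi(d)\zeta$ with $d$ a column over $D$. Put $h=(d^*d+\epsilon)^{1/2}$ and $c=dh^{-1}$. Then $\|c\|\leq1$ and
\[
\|\pi(X)\xi\|=\|\pi(Xc)\pi(h)\zeta\|\leq\|X\|_D\,(\|\xi\|^2+\epsilon\|\zeta\|^2)^{1/2}.
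\]
Let $\epsilon\to0$ and use the density of such vectors $\xi$.
\end{proof}

\begin{lem}\label{lem: atomic}
Suppose that $\pi|_D$ is a direct sum of irreducible representations, and that each finite-dimensional one occurs with multiplicity at most its dimension. Then $D$ is locally cyclic in $\pi$.
\end{lem}

\begin{proof}
Write $H=\bigoplus_\sigma H_\sigma\otimes L_\sigma$, with the $\sigma$ irreducible and pairwise inequivalent. Then $\pi(D)''=\prod_\sigma B(H_\sigma)\otimes1$. Finitely many vectors can be approximated in a finite sum $K=\bigoplus H_\sigma\otimes L'_\sigma$ with each $L_\sigma'$ finite-dimensional, and $\dim L'_\sigma\leq\dim H_\sigma$. Choose a basis $(l_{\sigma,i})_i$ of $L'_\sigma$ and orthonormal vectors $(\eta_{\sigma,i})_i$ in $H_\sigma$. The vector $\zeta=\sum_{\sigma,i}\eta_{\sigma,i}\otimes l_{\sigma,i}$ satisfies $\overline{\pi(D)\zeta}=K$.
\end{proof}

\subsection{Pseudo-expectations}

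Let $I(D)$ be the injective envelope of $D$ \cite{Ham}. It is injective, and a unital completely positive (ucp) map on $I(D)$ that is completely isometric on $D$ is a complete order embedding. A \emph{pseudo-expectation} is a ucp map $E:C\to I(D)$ that fixes $D$. Pseudo-expectations always exist, and every conditional expectation is one. We call $E$ \emph{faithful} if its kernel contains no nonzero positive element, and \emph{almost faithful} if its kernel contains no nonzero ideal of $C$. We say that $D$ \emph{detects ideals} in an intermediate algebra if it meets each nonzero ideal of that algebra nontrivially.

\begin{rmk}\label{rmk: detect}
We use two known facts (see \cite{PZ,KM26}).
\begin{enumerate}
\item If $D$ detects ideals in $C$, then every pseudo-expectation is almost faithful. Indeed, its kernel meets $D$ trivially.
\item If every pseudo-expectation is faithful, then $D$ detects ideals in every intermediate algebra $C_0$. Indeed, let $I$ be an ideal of $C_0$ with $I\cap D=0$. Extend $D\to I(D)$ to $C_0/I$, compose with the quotient map, and extend to $C$. The resulting pseudo-expectation vanishes on $I$.
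\end{enumerate}
\end{rmk}

The spectrum of $D$ is denoted by $\widehat D$. It is a Baire space \cite[3.4.13]{Dix}. We identify an irreducible representation with its class.

\begin{lem}\label{lem: states}
Let $E$ be a pseudo-expectation and $C_0$ an intermediate algebra, and let $a=a^*\in C_0$ satisfy $E(a)\not\leq0$. For every dense set $O\subset\widehat D$ there is a pure state $\psi$ on $C_0$ such that $\psi(a)>0$, the restriction $\psi|_D$ is pure, and the GNS representation of $\psi|_D$ belongs to $O$.
\end{lem}

\begin{proof}
Extend each $\sigma\in O$ to a ucp map $\theta_\sigma:I(D)\to B(H_\sigma)$. Since $O$ is dense, $\bigoplus_\sigma\theta_\sigma$ is faithful on $D$, and so it is an order embedding. Hence $\langle\theta_\sigma(E(a))\eta,\eta\rangle>0$ for some $\sigma\in O$ and some unit vector $\eta$. Thus the pure state $\langle\sigma(\cdot)\eta,\eta\rangle$ of $D$ has an extension to $C_0$ that is positive at $a$. Its extensions form a closed face of the state space, so one of them is pure and positive at $a$.
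\end{proof}

\subsection{Slices}

A \emph{normalizer} is an element $v\in C$ with $vDv^*\cup v^*Dv\subset D$. The inclusion is \emph{regular} if the normalizers span a dense subspace of $C$. A \emph{slice} is a closed $D$-subbimodule $M\subset C$ with $M^*M\cup MM^*\subset D$. The algebra $D$ is a slice, and so is $\cspn DvD$ for each normalizer $v$. If $M$ and $N$ are slices, then so are $M^*$ and $M\cdot N=\cspn MN$.

A slice $M$ is an imprimitivity bimodule between two ideals of $D$. By the Rieffel correspondence \cite[Chapter~3]{RW}, it defines a homeomorphism $\widehat M$ between open subsets of $\widehat D$. The induced representation on $M\otimes_DH_\sigma$ is zero if $\sigma\notin\dom\widehat M$, and otherwise it is irreducible of class $\widehat M\sigma$. We have $\widehat{M\cdot N}=\widehat M\circ\widehat N$ and $\widehat{M^*}=\widehat M^{-1}$.

\begin{rmk}\label{rmk: move}
Let $\pi$ represent an intermediate algebra containing $M$, and let $K$ be an irreducible $D$-subspace of class $\sigma$. The map $x\otimes\eta\mapsto\pi(x)\eta$ is isometric on $M\otimes_DK$. Hence $\cspn\pi(M)K$ is either zero or irreducible of class $\widehat M\sigma$.
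\end{rmk}

\section{``Abstract'' norming}

This section gives a criterion that invol006es no regularity.

\begin{thm}\label{thm: abstract}
If $C$ is separable, then the following are equivalent.
\begin{enumerate}
\item $D$ norms $C$.
\item The pure states $\psi$ such that $D$ is locally cyclic in $\pi_\psi$ form a dense $G_\delta$ subset of the pure state space of $C$.
\item $C$ has a jointly faithful family of representations, in each of which $D$ is locally cyclic.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(1) follows from Lemma~\ref{lem: cyclic}. Assume (1), and let $(a_j)$ be a dense sequence in $C$ with $a_1=1$. Let $O_{n,\epsilon}$ be the set of pure states $\psi$ for which there are $y\in C$ and $d_1,\dots,d_n\in D$ with
\[
\sum_{j=1}^n\psi\big((a_j-d_jy)^*(a_j-d_jy)\big)<\epsilon .
\]
These sets are open, and the set in (2) is $\bigcap_{n,l}O_{n,1/l}$. The pure state space is a Baire space, so it suffices to show that $O_{n,\epsilon}$ is dense.

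Let $W$ be an open neighbourhood of a pure state $\phi$ in the state space. No other state vanishes on the left kernel of $\phi$. By compactness there are $h\in C_+$ and $\delta>0$ such that $\phi(h)=0$ and every state $\psi$ with $\psi(h)<\delta$ lies in $W$. Let $a$ be the column with entries $a_1,\dots,a_n$, and put
\[
g=a^*a\geq1,\qquad V=ag^{-1/2},\qquad h'=g^{-1/2}hg^{-1/2},\qquad X=(1+h')^{-1/2}V^*.
\]
Then $V^*V=1$. Since $h'$ is not invertible, $\|X\|=1$.

Fix $0<s<1$. By (1) there are a contractive column $c$ over $D$, an irreducible representation of $C$, and a unit vector $\zeta$ with $\|Xc\zeta\|^2>1-s$. Here we suppress the representation from the notation. The vector $\theta=V^*c\zeta$ satisfies $\|\theta\|\leq1$ and $\langle(1+h')^{-1}\theta,\theta\rangle>1-s$. Therefore
\[
\|\theta\|^2>1-s,\qquad\|c\zeta-V\theta\|^2<s,\qquad\langle h'\theta,\theta\rangle<(1+\|h\|)s.
\]
Put $\xi=g^{-1/2}\theta$. Then
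\[
\|\xi\|^2>(1-s)/\|g\|,\qquad\|c\zeta-a\xi\|^2<s,\qquad\langle h\xi,\xi\rangle<(1+\|h\|)s.
\]
By Kadison's transitivity theorem, $\zeta=y\xi$ for some $y\in C$. So for small $s$ the pure state defined by $\xi/\|\xi\|$ lies in $W\cap O_{n,\epsilon}$.
\end{proof}

\section{An obstruction in free group factors}

This section is not used later. It shows that a $\mathrm{II}_1$ factor may have no amenable norming subalgebra at all. The proof counts matrix models, in the manner of Voiculescu's proof that free group factors have no Cartan subalgebra \cite{V96}. All semicircular elements have variance one.

\begin{lem}\label{lem: perturb}
Let $(M_0,\tau)$ be generated by a free semicircular family $x_1,\dots,x_N$ with $N\geq300$, and let $D_0\subset M_0$ be an amenable von Neumann subalgebra. Then some tracial von Neumann algebra containing $M_0$ contains a free semicircular family $x'_1,\dots,x'_N$ that is free from $D_0$ and satisfies $\sum_j\|x_j-x'_j\|_2^2\leq N/4$.
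\end{lem}

\begin{proof}
Let $\mathcal M$ be a tracial ultraproduct of the matrix algebras $M_d(\C)$. By Connes' theorem \cite{Con}, $D_0$ is hyperfinite. Hence it has an embedding $\iota:D_0\to\mathcal M$ given by matrices that converge in distribution, and any two trace-preserving embeddings of $D_0$ into $\mathcal M$ are unitarily conjugate.

Let $\gamma_d$ be the law of $N$ independent normalized $d\times d$ GUE matrices. Its density is proportional to $\exp(-d^2\|x\|_2^2/2)$, where $\|x\|_2^2=\sum_j\|x_j\|_2^2$ and the trace is normalized. By asymptotic freeness \cite[Theorem~5.4.5]{AGZ}, there are sets $G_d$ of tuples of matrices of norm at most $3$, with $\gamma_d(G_d)\to1$, such that every sequence in $\prod_dG_d$ defines a free semicircular family that is free from $\iota(D_0)$. Gaussian isoperimetry \cite{Led} gives
\[
\gamma_d\{x:\dist(x,G_d)>5\}\leq e^{-25d^2/2}\qquad\text{for large }d.
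\]

The unitary group $U(d)$ has a $\frac1{30}$-net in operator norm with at most $61^{2d^2}\leq e^{9d^2}$ points, and $\gamma_d$ is invariant under conjugation. So for large $d$ there is $x^{(d)}\in G_d$ with $\dist(u^*x^{(d)}u,G_d)\leq5$ for every $u$ in the net. It follows that, for every $u\in U(d)$,
\[
\dist(u^*x^{(d)}u,G_d)\leq5+\tfrac{2}{30}\cdot3\sqrt N<\tfrac12\sqrt N.
\]
Embed $M_0$ in $\mathcal M$ by means of $(x^{(d)})$, and choose a unitary $u=(u_d)$ with $u\iota(b)u^*=b$ for all $b\in D_0$. Choose $z^{(d)}\in G_d$ within $\frac12\sqrt N$ of $u_d^*x^{(d)}u_d$. The family $x'=(u_dz^{(d)}u_d^*)_d$ has the required properties.
\end{proof}

\begin{thm}\label{thm: free}
Let $2\leq r<\infty$. No amenable von Neumann subalgebra $D$ of $M=L(\F_r)$ norms $M$.
\end{thm}

\begin{proof}
Adjoin to $D$ a maximal abelian subalgebra of $D'\cap M$. The result is amenable and contains its relative commutant, so it is diffuse. We may therefore assume that $D$ contains a projection $p$ of trace $1/k$, where $k=18$. By Voiculescu's compression formula \cite{VDN}, $pMp$ is generated by a free semicircular family $x_1,\dots,x_N$ with $N=1+(r-1)k^2$. Let $\tau_p$ be its normalized trace.

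Apply Lemma~\ref{lem: perturb} to $pDp\subset pMp$, and let $y_j$ be the conditional expectation of $x_j'$ onto $pMp$. Then $\sum_j\|x_j-y_j\|_2^2\leq N/4$. Hence the row $Y=(y_1,\dots,y_N)$ satisfies
\[
\|Y\|\geq\Big(\sum_j\|y_j\|_2^2\Big)^{1/2}\geq\tfrac12\sqrt N>9 .
\]

Let $c$ be a contractive column over $D$. Put $T=(pc_ic_j^*p)\in M_N(pDp)$, so that $0\leq T\leq1$, and let $X'=(x_1',\dots,x_N')$. Conditional expectations are completely contractive, so $\|Yc\|=\|YT^{1/2}\|\leq\|X'T^{1/2}\|$. In the Fock model of the free product \cite{Shl} we have $x_j'=\ell_j+\ell_j^*$, where $\ell_i^*b\,\ell_j=\delta_{ij}\tau_p(b)1$ for $b\in pDp$. The row $(\ell_1,\dots,\ell_N)$ has norm one, and
\[
\|(\ell_1^*,\dots,\ell_N^*)T^{1/2}\|^2=\Big\|\sum_{i,j}\ell_i^*T_{ij}\ell_j\Big\|=\sum_j\tau_p(T_{jj})\leq k\,\tau(c^*c)\leq k .
\]
Thus $\|Y\|_D\leq1+\sqrt{18}<\|Y\|$.
\end{proof}

\section{The homogeneous commutants}

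The set $F_m=\{\sigma\in\widehat D:\dim\sigma\leq m\}$ is closed \cite[3.6.3]{Dix}. Put $F_0=\emptyset$ and $U_m=\Int(F_m)\setminus F_{m-1}$, and let $J_m$ be the ideal with spectrum $U_m$. It is the largest ideal of $D$ whose irreducible representations all have dimension $m$.

By \cite{Fell}, $U_m$ is Hausdorff, and each of its points has an open neighbourhood $V$ whose ideal is isomorphic to $C_0(V)\otimes M_m(\C)$. The center of $J_m$ is $C_0(U_m)$. It lies in the center of $D$ and contains an approximate unit for $J_m$. For $f\in C_0(U_m)$ we have $\sigma(f)=f(\sigma)1$ if $\sigma\in U_m$, and $\sigma(f)=0$ otherwise.

\begin{defn}
The \emph{$m$th homogeneous commutant} of the inclusion is the $C^*$-algebra
\[
R_m=D'\cap\cspn(J_mCJ_m).
\]
\end{defn}

A $C^*$-algebra is \emph{$m$-subhomogeneous} if all its irreducible representations have dimension at most $m$. This property passes to $C^*$-subalgebras.

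\begin{prop}\label{prop: necessary}
If $D$ norms $C$, then $R_m$ is $m$-subhomogeneous for every $m$.
\end{prop}

\begin{proof}
Suppose that $R_m$ has an irreducible representation of dimension greater than $m$. By Kadison's transitivity theorem and the projectivity of matrix cones \cite{Lor}, there is a nonzero $*$-homomorphism $C_0(0,1]\otimes M_{m+1}(\C)\to R_m$. Let $x_j$ be the image of $t\otimes E_{1j}$, where the $E_{ij}$ are the matrix units. Then $x_ix_j^*=\delta_{ij}h$ for some $h\neq0$. The row $X=(x_1,\dots,x_{m+1})$ therefore satisfies $\|X\|^2=(m+1)\|h\|$.

Let $c$ be a contractive column over $D$. The $x_j$ commute with $D$, so $(Xc)(Xc)^*=h\sum_jc_jc_j^*$. For $\sigma\in U_m$,
\[
\Big\|\sum_j\sigma(c_jc_j^*)\Big\|\leq\Tr\sum_j\sigma(c_j^*c_j)\leq m.
\]
Hence $\|f\sum_jc_jc_j^*\|\leq m$ for each contraction $f\in C_0(U_m)$. Since $hf\to h$ as $f$ runs through an approximate unit, $\|X\|_D^2\leq m\|h\|<\|X\|^2$.
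\end{proof}

The next fact is known from \cite{PZ}; we give a direct argument.

\begin{prop}\label{prop: abelian}
If $D$ detects ideals in every intermediate algebra, then $D'\cap C$ is abelian.
\end{prop}

\begin{proof}
Otherwise $D'\cap C$ contains some $x\neq0$ with $x^2=0$. The elements $h=x^*x$ and $k=xx^*$ are orthogonal and central in $C_0=C^*(D,h,k)$. Let $I$ be the ideal of $C_0$ generated by $h$, and let $d\in I\cap D$. Then $dk=0$, so $dx=0$, and so $dh=x^*dx=0$. Hence $dI=0$, which forces $d=0$. Thus $I$ is a nonzero ideal that meets $D$ trivially.
\end{proof}

\section{Regular points of the spectrum}

Fix a countable family $\cT$ of slices that contains $D$ and is closed under products and adjoints. The closed span $C_\cT$ of its members is an intermediate algebra. It need not be separable. For $M\in\cT$ and $m\geq1$ put
\[
\Fix_m(M)=\{\sigma\in U_m\cap\dom\widehat M:\widehat M\sigma=\sigma\}.
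\]
Since $U_m$ is Hausdorff, this set is relatively closed in the open set $U_m\cap\widehat M^{-1}(U_m)$. If $S$ is locally closed, then $S\setminus\Int S$ is nowhere dense. So the set
\[
Z=\bigcup_m\big(F_m\setminus\Int F_m\big)\ \cup\ \bigcup_{M,m}\big(\Fix_m(M)\setminus\Int\Fix_m(M)\big)
\]
is meager. The following is the analogue of the set of regular paths in \cite{BNR}.

\begin{defn}
The set of \emph{regular points} for $\cT$ is
\[
\fT=\widehat D\setminus\bigcup_{M\in\cT}\widehat M\big(Z\cap\dom\widehat M\big).
\]
\end{defn}

\begin{rmk}\label{rmk: T}
The set $\fT$ has the following properties.
\begin{enumerate}
\item It is dense in $\widehat D$, by the Baire Category Theorem.
\item It is invariant under each $\widehat N$ with $N\in\cT$. Indeed, $\widehat N\sigma=\widehat M\sigma'$ implies $\sigma=\widehat{N^*\cdot M}\sigma'$.
\item If $\sigma\in\fT$ has finite dimension $m$, then $\sigma\in U_m$. If also $\widehat M\sigma=\sigma$ for some $M\in\cT$, then $\sigma\in\Int\Fix_m(M)$. Both claims hold because $D\in\cT$, so that $\fT\cap Z=\emptyset$.
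\end{enumerate}
\end{rmk}

At a finite-dimensional regular point, each generator of $C_\cT$ compresses either to zero or into $DR_m$.

\begin{lem}\label{lem: compression}
Let $\pi$ be a representation of $C_\cT$ and let $\sigma\in\fT$ have finite dimension $m$. Let $P$ be the projection onto the span of all irreducible $D$-subspaces of class $\sigma$. Let $x\in M\in\cT$.
\begin{enumerate}
\item If $\widehat M\sigma$ is undefined or differs from $\sigma$, then $P\pi(x)P=0$.
\item If $\widehat M\sigma=\sigma$, then there are $e_{ij}\in D$ and $r_{ij}\in R_m\cap C_\cT$ with
\[
P\pi(x)P=\sum_{i,j=1}^m\pi(e_{ij})\pi(r_{ij})P .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Remark~\ref{rmk: move}, since inequivalent irreducible subspaces are orthogonal.

For (2), use Remark~\ref{rmk: T}(3) to choose an open set $V$ with $\sigma\in V\subset\Fix_m(M)$ whose ideal is $C_0(V)\otimes M_m(\C)$. Choose $z,z'\in C_c(V)$ with $z(\sigma)=1$ and $z'z=z$, and put $y=zxz\in M$. Since $\pi(z)P=P\pi(z)=P$, we have $P\pi(x)P=P\pi(y)P$.

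We claim that $y$ commutes with every $f\in C_0(V)$. Put $w=fy-yf\in M$. For $\rho\in\widehat D$ and $\eta\in H_\rho$ we have
\[
\langle\rho(w^*w)\eta,\eta\rangle=\|w\otimes\eta\|^2,
\]
with the norm taken in $M\otimes_DH_\rho$. If $\rho\notin V$, then $\rho(z)=0$. Since $w=(fzx-zxf)z$, this gives $w\otimes\eta=0$. If $\rho\in V$, then $\widehat M\rho=\rho$. So $f$ acts as the scalar $f(\rho)$ on both $H_\rho$ and $M\otimes_DH_\rho$, and again $w\otimes\eta=0$. Hence $w^*w=0$, which proves the claim.

Now put $e_{ij}=z'\otimes E_{ij}$ and
\[
r_{ij}=\sum_{k=1}^me_{ki}\,y\,e_{jk}\ \in\ C_\cT\cap\cspn(J_mCJ_m).
\]
For $d=f\otimes E_{ab}$ with $f\in C_0(V)$, the claim gives
\[
d\,r_{ij}=f\,e_{ai}\,y\,e_{jb}=e_{ai}\,y\,e_{jb}\,f=r_{ij}\,d .
\]
So $r_{ij}$ commutes with $C_0(V)\otimes M_m(\C)$. Also $r_{ij}=z'r_{ij}=r_{ij}z'$. Hence for every $d\in D$ we get $d\,r_{ij}=(dz')r_{ij}=r_{ij}(dz')=r_{ij}d$, that is, $r_{ij}\in R_m$. Finally,
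\[
\sum_{i,j}e_{ij}r_{ij}=\sum_{i,j}z'e_{ii}\,y\,e_{jj}=y .
\]
The projection $P$ is central in $\pi(D)''$, so it commutes with $\pi(e_{ij})$ and with $\pi(r_{ij})$. Part (2) follows.
\end{proof}

\section{Representations arising from regular points}

We now convert the compression lemma into a multiplicity bound, and then prove the main theorem.

\begin{prop}\label{prop: multiplicity}
Suppose that $R_m$ is $m$-subhomogeneous for every $m$. Let $\psi$ be a pure state on $C_\cT$ such that $\psi|_D$ is pure and has its GNS representation in $\fT$. Then $D$ is locally cyclic in $\pi_\psi$.
\end{prop}

\begin{proof}
Write $\pi=\pi_\psi$, acting on $H$. The subspace $K=\overline{\pi(D)\xi_\psi}$ is irreducible for $D$, with class in $\fT$. The subspaces $\pi(M)K$ with $M\in\cT$ span a dense subspace of $H$. By Remarks~\ref{rmk: move} and~\ref{rmk: T}(2), $\pi|_D$ is a direct sum of irreducible representations belonging to $\fT$.

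Let $\sigma$ be one of them, of finite dimension $m$, and let $P$ be as in Lemma~\ref{lem: compression}. Write $PH=\C^m\otimes L$, so that $\pi(D)P=M_m(\C)\otimes1$. The algebra $R=R_m\cap C_\cT$ commutes with $D$. So it acts on $PH$ as $1\otimes\pi_0$ for some representation $\pi_0$ on $L$. Lemma~\ref{lem: compression} gives
\[
P\pi(C_\cT)P\subset M_m(\C)\otimes\pi_0(R).
\]
Since $\pi$ is irreducible, the left side is weakly dense in $B(PH)$. Hence $\pi_0$ is irreducible. But $R$ is $m$-subhomogeneous, so $\dim L\leq m$. Lemma~\ref{lem: atomic} now applies.
\end{proof}

\begin{thm}\label{thm: main}
Let $D\subset C$ be a regular inclusion that has an almost faithful pseudo-expectation. Then $D$ norms $C$ if and only if $R_m$ is $m$-subhomogeneous for every $m\geq1$.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop: necessary}. For sufficiency, let $E$ be an almost faithful pseudo-expectation. Let $X\in M_{k,n}(C)$ and $0\leq t<\|X\|$.

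Consider the direct sum of the GNS representations of the states $\omega\circ E$, where $\omega$ runs over the states of $I(D)$. Its kernel is an ideal on which $E$ vanishes, so it is faithful. Thus $X$ has norm greater than $t$ in one of the summands. This means that there are a state $\omega$ and a column $y\in M_{n,1}(C)$ for which
\[
a=y^*(X^*X-t^2)y\quad\text{satisfies}\quad\omega(E(a))>0 .
\]

By regularity, the entries of $X$ and $y$ lie in the closed span of countably many normalizers. Let $\cT$ be the countable family generated, under products and adjoints, by $D$ and the slices of these normalizers. Then the entries of $X$ and $y$ belong to $C_\cT$. The corresponding set $\fT$ is dense. So Lemma~\ref{lem: states} gives a pure state $\psi$ on $C_\cT$ that satisfies the hypothesis of Proposition~\ref{prop: multiplicity} and has $\psi(a)>0$.

The vector $\xi=\pi_\psi(y)\xi_\psi$ satisfies $\|\pi_\psi(X)\xi\|>t\|\xi\|$. By Proposition~\ref{prop: multiplicity} and Lemma~\ref{lem: cyclic},
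\[
\|X\|_D\geq\|\pi_\psi(X)\|>t .
\]
As $t$ was arbitrary, $\|X\|_D=\|X\|$.
\end{proof}

We can now answer the question of Pitts and Zarikian.

\begin{thm}\label{thm: PZ}
Let $D\subset C$ be a regular inclusion. If every pseudo-expectation is faithful, and in particular if there is a unique pseudo-expectation and it is faithful, then $D$ norms $C$.
\end{thm}

\begin{proof}
By Remark~\ref{rmk: detect}(2) and Proposition~\ref{prop: abelian}, $D'\cap C$ is abelian. So each $R_m$ is abelian, and Theorem~\ref{thm: main} applies.
\end{proof}

The argument of Pitts \cite{P08} (see also \cite{PZ}) now extends isometric isomorphisms in this generality.

\begin{cor}
For $i=1,2$, let $D_i\subset C_i$ satisfy the hypotheses of Theorem~\ref{thm: PZ}, and let $\mathcal A_i$ be a closed subalgebra with $D_i\subset\mathcal A_i\subset C_i$. Then every isometric algebra isomorphism $u:\mathcal A_1\to\mathcal A_2$ extends to a $*$-isomorphism $C^*(\mathcal A_1)\to C^*(\mathcal A_2)$.
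\end{cor}

\begin{proof}
The map $u^{-1}$ takes the unitaries of $D_2$ to unitaries, so it is a $*$-homomorphism on $D_2$. For a matrix $X$ over $\mathcal A_1$ and a contractive column $c$ over $D_2$, the rows of the same size give $\|r\,u(X)\,c\|=\|u^{-1}(r)Xu^{-1}(c)\|\leq\|X\|$ whenever $r$ is a contractive row over $D_2$. Since $D_2$ norms $C_2$, the map $u$ is completely contractive. By symmetry it is completely isometric, so it extends to the $C^*$-envelopes \cite{Ham}. The \v{S}ilov ideal of $\mathcal A_i$ in $C^*(\mathcal A_i)$ meets $D_i$ trivially. It is therefore zero by Remark~\ref{rmk: detect}(2), and $C^*(\mathcal A_i)$ is the $C^*$-envelope.
\end{proof}

\begin{ex}
Let a discrete group $G$ act on a unital $C^*$-algebra $A$. The inclusion $A\subset A\rtimes_rG$ is regular and has a faithful conditional expectation. So Theorem~\ref{thm: main} decides whether it is norming, for every action. If $J_m=0$ for all $m$, then it is always norming. This is the case when $A$ is antiliminal, and when $A$ is prime and infinite-dimensional.
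\end{ex}

\begin{ex}
Let $D$ be abelian, so that $J_1=D$. Under the hypotheses of Theorem~\ref{thm: main}, $D$ norms $C$ if and only if $D'\cap C$ is abelian. Consider a row-finite higher-rank graph $\Lambda$ with no sources and finitely many vertices. The commutant of the diagonal $\mathscr D\subset C^*(\Lambda)$ is abelian by \cite{BNR}. Hence $\mathscr D$ norms $C^*(\Lambda)$, even when it is not maximal abelian.
\end{ex}

\begin{rmk}
The pseudo-expectation hypothesis cannot be dropped from Theorem~\ref{thm: main}. Let $B\subset B(\ell^2(\F_2))$ be generated by the left and right regular representations of $\F_2$. Put $C=B\otimes M_2(\C)$ and $D=C_r^*(\F_2)\otimes1$. This inclusion is regular. All the $R_m$ are zero, because $D$ is simple and infinite-dimensional. By \cite{AO}, $B$ contains the rank-one projection $q$ onto $\C\delta_e$. The row $X=(q\otimes E_{11},\,q\otimes E_{12})$ has norm $\sqrt2$. But if $c$ is a contractive column over $D$ and $\tau$ is the canonical trace, then $\|Xc\|^2=\tau(c_1c_1^*+c_2c_2^*)\leq1$. So $D$ does not norm $C$.
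\end{rmk}

\begin{thebibliography}{99}

\bibitem{AO} C.~A. Akemann and P.~A. Ostrand, \emph{On a tensor product $C^*$-algebra associated with the free group on two generators}, J. Math. Soc. Japan \textbf{27} (1975), 589--599.

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge Univ. Press, 2010.

\bibitem{BNR} J.~H. Brown, G.~Nagy and S.~Reznikoff, \emph{A generalized Cuntz--Krieger uniqueness theorem for higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014), 2590--2609.

\bibitem{BNRSW} J.~H. Brown, G.~Nagy, S.~Reznikoff, A.~Sims and D.~P. Williams, \emph{Cartan subalgebras in $C^*$-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016), 109--126.

\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

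\bibitem{Fell} J.~M.~G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{Ham} M.~Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{KM21} B.~K. Kwa\'sniewski and R.~Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem{KM26} B.~K. Kwa\'sniewski and R.~Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{Led} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Lor} T.~A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Amer. Math. Soc., 1997.

\bibitem{P08} D.~R. Pitts, \emph{Norming algebras and automatic complete boundedness of isomorphisms of operator algebras}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1757--1768.

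\bibitem{P17} D.~R. Pitts, \emph{Structure for regular inclusions.~I}, J. Operator Theory \textbf{78} (2017), 357--416.

\bibitem{PSZ} D.~R. Pitts, R.~R. Smith and V.~Zarikian, \emph{Norming in discrete crossed products}, preprint.

\bibitem{PZ} D.~R. Pitts and V.~Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015), 449--483.

\bibitem{PSS} F.~Pop, A.~M. Sinclair and R.~R. Smith, \emph{Norming $C^*$-algebras by $C^*$-subalgebras}, J. Funct. Anal. \textbf{175} (2000), 168--196.

\bibitem{RW} I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

\bibitem{Shl} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem{V96} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory.~III}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

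\bibitem{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, \emph{Free random variables}, Amer. Math. Soc., 1992.

\bibitem{Z26} V.~Zarikian, \emph{Unique pseudo-expectations for dynamical $C^*$-inclusions}, arXiv:2608.00392.

\end{thebibliography}

\end{document}
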